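\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Tau}{\mathcal{T}}

\title{\bf Densest ternary disc packings by shortening edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernique and Pchelina proved, with a computer, that a triangulated
packing is densest for 31 triples of disc radii, and that none is densest
for 40 other triples. We give a proof without computer search for 16 of
the 31 triples: all 15 for which the optimum uses two disc sizes, and
case 53, where it uses three. For the first 15 the result is stronger,
since the medium radius may be replaced by a whole interval of radii. The
main step shows that shortening the edges of a weighted Delaunay
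triangulation does not increase its total emptiness. Only almost tight
triangles then have to be studied, and two elementary estimates cover them
all. This simplifies only part of the theorem: the other 15 optimal cases
and the 40 counter-examples are not reproved.
\end{abstract}

\section{Density of disc packings}

A \emph{packing} is a family of discs in the plane whose interiors do not
meet. The \emph{density} of a packing $P$ is
\[
\delta(P):=\limsup_{n\to\infty}\frac{\area(P\cap[-n,n]^2)}{4n^2}.
\]
Once the allowed radii are fixed, one asks how large it can be. Natural
candidates are the \emph{triangulated} packings, in which the segments
joining the centers of tangent discs cut the plane into triangles. The
cyclic word formed by the radii of the neighbors of a disc is its
\emph{corona}.

\subsection{One and two sizes}

For equal discs the hexagonal packing is optimal, by the theorem of Thue
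and Fejes T\'oth. For radii in $[s,1]$, Fejes T\'oth and
Moln\'ar~\cite{FM} and Florian~\cite{Fl} bounded the density by its value
in the triangle spanned by pairwise tangent discs of radii $1,s,s$. Sharp
bounds require balancing such triangles against emptier ones.

Kennedy~\cite{K06} showed that triangulated packings with exactly two
radii, $1$ and $r<1$, exist for nine values $r_1>\dots>r_9$:
\[
0.6376,\ 0.5452,\ 0.5333,\ 0.4142,\ 0.3861,\ 0.3492,\ 0.2808,\ 0.1547,\ 0.1010 .
\]
For each $r_i$, a periodic triangulated packing $b_i$ is densest. This is
due to Heppes~\cite{H00,H03}, Kennedy~\cite{K04}, and B\'edaride and
Fernique~\cite{BF}.

\subsection{Three sizes}

Fernique, Hashemi and Sizova~\cite{FHS} listed the 164 triples $1>r>s$
that admit a triangulated packing using all three sizes. These
\emph{cases} are numbered from 1 to 164. Fernique~\cite{F53} settled
case 53, and Fernique and Pchelina then obtained the following
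classification.

\begin{theorem}[\cite{FP}]\label{th:FP}\leavevmode
\begin{enumerate}
\item[(a)] A ternary triangulated packing is densest in cases 53--56, 66,
76, 77, 79, 93, 108, 115, 116, 118, 129, 131 and 146.
\item[(b)] A binary triangulated packing is densest in cases 1--15: it is
$b_8$ in cases 1--5, $b_4$ in case 6, $b_7$ in cases 7--9, and $b_9$ in
the rest.
\item[(c)] In 40 further cases, listed in~\cite{FP}, some non-triangulated
packing is denser than all triangulated ones.
\end{enumerate}
\end{theorem}

Their proof of (a) and (b) runs the following computation in each case.
Vertex potentials are picked in a polyhedron obtained by enumerating
coronas. Edge potentials are tuned to deal with stretched triangles. An
inequality is then checked on all possible triangles, by recursive
subdivision in interval arithmetic. We know of no earlier proof of any of
these cases that avoids such a computation.

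\section{Result and outline}

We use the four binary packings of Table~\ref{tab:bin}. In each of them,
every triangle has a small disc, and all small discs have the same corona.

\begin{table}[ht]\centering
\begin{tabular}{l|cccc}
 & $b_4$ & $b_7$ & $b_8$ & $b_9$\\\hline
small radius $s$ & $\sqrt2-1$ & $(\sqrt{17}-3)/4$ & $2/\sqrt3-1$ & $5-2\sqrt6$\\
small corona & $1111$ & $111s$ & $111$ & $11ss$\\
density $\delta$ & 0.920151 & 0.931901 & 0.950308 & 0.962430\\
threshold $s'$ & 0.5 & 0.34 & 0.25 & 0.154
\end{tabular}
\caption{Four binary packings. The last row defines $s'$.}\label{tab:bin}
\end{table}

\begin{theorem}\label{th:main}\leavevmode
\begin{enumerate}
\item[(i)] For each column of Table~\ref{tab:bin}, the packing $b_i$ is
densest among all packings with radii in $\{s\}\cup[s',2/3]\cup\{1\}$.
\item[(ii)] In case 53, the ternary triangulated packing is densest.
\end{enumerate}
\end{theorem}

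Part (i) contains all of Theorem~\ref{th:FP}(b). Indeed, in cases 1--15
the radius $s$ is that of the binary packing named in the statement, and
$r$ is a larger member of Kennedy's list~\cite{FHS,FP}. Every such member
lies in $[s',2/3]$. Part (ii) is one case of Theorem~\ref{th:FP}(a).
\emph{We do not prove the rest of Theorem~\ref{th:FP}.}

Section~\ref{sec:crit} reduces an upper bound on the density to one
inequality around a disc. The reduction is the same for all cases and
needs no edge potentials and no subdivision. Section~\ref{sec:proofs}
checks this inequality by hand. Its numerical input consists of two tables
of values of elementary functions. Section~\ref{sec:other} discusses what
is left out.

Emptiness and vertex potentials come from Heppes~\cite{H03} and
Kennedy~\cite{K04}, and capping the potentials comes from~\cite{F53,BF}.
The ingredient we add is Lemma~\ref{lem:short}, together with the uniform
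estimates of Lemma~\ref{lem:tight}. It can be seen as a refinement of the
reduction to tangent discs in~\cite{FM}. Its proof borrows two devices:
adding a common parameter to all squared radii~\cite{E95,BC}, and
following arrows from a Delaunay triangle towards its center~\cite{E03}.
Formula~\eqref{eq:h} is a one-triangle analogue of Csik\'os's formula
(see~\cite{BC}).

\section{From density to coronas}\label{sec:crit}

\subsection{Strategy}

In this section all radii lie in $[s,1]$, and the target density
$\delta<1$ satisfies
\[
\eta:=\frac{\kappa}{2s}\le\frac15,\qquad\text{where }\kappa:=\frac1\delta-1 .
\]
By a \emph{triangle} we mean a non-degenerate triangle with
non-overlapping discs centered at its vertices. The \emph{gap} of a side
is its length minus the radii at its ends. For a vertex $v$ with a disc of
radius $x$, we write $\theta_v$ for the angle at $v$ and put
$R_v^2:=(1+\kappa)x^2$. The \emph{emptiness} of a triangle $T$ is
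\[
E(T):=\area(T)-\frac12\sum_{v\in T}R_v^2\,\theta_v .
\]

Let $T^*$ be the \emph{tight} triangle, with the same radii $x,y,z$ as $T$
and all gaps zero. Its inradius, its angles and its emptiness are
\begin{equation}\label{eq:tight}
\begin{gathered}
\rho=\sqrt{\frac{xyz}{x+y+z}}\ge\frac{s}{\sqrt3},\qquad
\theta^*_x=2\arctan\frac\rho x,\\
E(x,y,z)=(x+y+z)\rho-\frac{x^2\theta_x^*+y^2\theta_y^*+z^2\theta_z^*}{2\delta}.
\end{gathered}
\end{equation}

We share the emptiness equally among the discs of one chosen radius $q$.
Fix $0<\varepsilon\le1/2$ and $0<\lambda\le1-\eta-9\varepsilon/16$. If $T$
has $n\ge1$ discs of radius $q$, and $v$ is the center of one of them, put
\[
U_v(T):=V(T)+m(T)\min\Big(\frac{4\varepsilon}5,\,|\theta_v-\theta_v^*|\Big),
\qquad V(T):=\frac{E(T^*)}n,\quad m(T):=\frac{5\lambda\rho s}{4n}.
\]

\begin{proposition}\label{prop}
Fix a set of allowed radii in $[s,1]$. Suppose that every tight triangle
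without a $q$-disc has non-negative emptiness, and that
\begin{equation}\label{eq:vertex}
\sum_{T\ni v}U_v(T)\ge0\tag{$\bullet$}
\end{equation}
whenever triangles fit edge to edge around the center $v$ of a $q$-disc.
Then every packing with these radii has density at most $\delta$.
\end{proposition}

It is enough to prove this for periodic packings. Indeed, keeping the
discs contained in $[-n,n]^2$ and repeating them periodically changes the
covered proportion of this square by $O(1/n)$. From now on the packing is
periodic, and sums over triangles are taken modulo the periods. For a
periodic triangulation of the centers, $\sum_TE(T)$ is the area of a
fundamental domain minus $1/\delta$ times its covered area. So we must
show that $\sum_T E(T)\ge0$.

\subsection{Emptiness as an integral}

The \emph{power} of a point $O$ with respect to a vertex $v$ is
$|O-v|^2-R_v^2$. Let $e=vw$ be a segment of length $\ell\ge x+y$, where
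$x,y$ are the radii at $v,w$. Since $\kappa|x-y|<2s$, we have
$(1+\kappa)|x-y|<x+y$, and so
\begin{equation}\label{eq:R}
|R_v^2-R_w^2|<\ell^2 .
\end{equation}
The points of equal power form a line perpendicular to $e$. It meets $e$
at distances $d_v=(\ell^2+R_v^2-R_w^2)/(2\ell)$ and $d_w=\ell-d_v$ from
the ends, and both are positive by~\eqref{eq:R}. The power at this foot is
$p_e:=d_v^2-R_v^2>-2$. It increases with $\ell$, because
$\partial d_v/\partial\ell=d_w/\ell$. Writing $t^+=\max(t,0)$, define
\[
\mu_e(u):=\arctan\frac{\sqrt{(u-p_e)^+}}{d_v}
          +\arctan\frac{\sqrt{(u-p_e)^+}}{d_w}.
\]
This continuous function vanishes for $u\le p_e$ and increases strictly
afterwards. For $u>p_e$, the number $\pi-\mu_e(u)$ is the angle opposite
$\ell$ in the triangle with sides $\ell$, $\sqrt{R_v^2+u}$ and
$\sqrt{R_w^2+u}$. Hence \emph{shortening $e$, down to $x+y$, does not
decrease $\mu_e(u)$.}

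A triangle $T$ has a unique \emph{center} $O_T$ whose powers with respect
to the three vertices agree. Call their value $\tau_T$. Let $h_{T,e}$ be
the signed distance from $O_T$ to the line of a side $e$, positive on the
side of $T$. Thus $\tau_T=p_e+h_{T,e}^2$. Put $\sigma_{T,e}=-1$ if
$h_{T,e}<0$, and $\sigma_{T,e}=1$ otherwise. We call $T$ \emph{centered}
if its three distances $h_{T,e}$ are positive.

Joining $O_T$ to the vertices and to the three feet splits $T$ into six
signed right triangles. Each angle of $T$ is the sum of two signed angles
$\arctan(h/d)$. Therefore at most one $h_{T,e}$ is negative, and
\begin{equation}\label{eq:pi}
\sum_{e\in T}\sigma_{T,e}\,\mu_e(\tau_T)=\pi .
\end{equation}
In polar coordinates $(\varrho,\varphi)$ about $v$, such a right triangle
contributes $\frac12\int(\varrho^2-R_v^2)\,d\varphi$ to $E(T)$. The
integrand is the power of the point running from the foot to $O_T$. So
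$2E(T)=\sum_e\sigma_{T,e}\int_{-2}^{\tau_T}u\,d\mu_e(u)$. Integrating by
parts and using~\eqref{eq:pi}, we get
\begin{equation}\label{eq:int}
E(T)=-\pi+\frac12\int_{-2}^{\infty}F_T(u)\,du,\qquad
F_T(u):=\sum_{e\in T}\sigma_{T,e}\big(\mu_e(\tau_T)-\mu_e(u)\big)^+ .
\end{equation}
Here $F_T(u)=\pi-\sum_e\sigma_{T,e}\mu_e(u)$ for $u<\tau_T$, and
$F_T(u)=0$ otherwise.

\subsection{Shortening the edges}

The power cell of a disc center consists of the points whose power is
least with respect to that center. By~\eqref{eq:R}, each disc center is
interior to its cell. The dual of this power diagram is thus a periodic
tiling by convex polygons whose vertices are all the disc
centers~\cite{Au}. Cut the polygons periodically by diagonals, and call
the resulting weighted Delaunay triangulation $\Tau$.

We need two standard properties of this duality. Triangles of $\Tau$ have
the same center exactly when they come from the same polygon. If $T$ and
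$T'$ share an edge $e$, then $h_{T,e}+h_{T',e}=|O_T-O_{T'}|\ge0$.

\begin{lemma}\label{lem:short}
Give each edge of $\Tau$, periodically, a new length between the sum of
its two radii and its old length. Suppose that for every $T\in\Tau$ the
new lengths define a centered triangle $\tilde T$. Then
\[
\sum_TE(T)\ge\sum_TE(\tilde T).
\]
\end{lemma}

The triangles $\tilde T$ are not required to fit together in the plane.

\begin{proof}
Let $\tilde\mu_e\ge\mu_e$ correspond to the new lengths, and put
$f_T:=\pi-\sum_{e\in T}\tilde\mu_e$. Since $\tilde T$ is centered, $f_T$
is positive before $\tau_{\tilde T}$ and negative after it, and
$F_{\tilde T}=f_T^+$. By~\eqref{eq:pi} we have $f_T(\tau_T)\le0$, so
$\tau_{\tilde T}\le\tau_T$.

\emph{An inequality in one triangle.} For any labeling $a,b,c$ of the
sides of $T$ and any $u$, we claim that
\begin{equation}\label{eq:tri}
\pi-\tilde\mu_a(u)-\tilde\mu_b(u)+\tilde\mu_c(u)\ge f_T(u)^+ .
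\end{equation}
The left side is $f_T+2\tilde\mu_c$. So the claim holds for
$u\le\tau_{\tilde T}$, and the left side is positive at $\tau_{\tilde T}$.
Suppose it vanishes at some $u>\tau_{\tilde T}$. Then the angle
$\pi-\tilde\mu_c(u)$ is the sum of $\pi-\tilde\mu_a(u)$ and
$\pi-\tilde\mu_b(u)$. Draw three rays from a point $O$ making these
angles, and mark on them the points at the corresponding distances
$\sqrt{R_v^2+u}$. They form a copy of $\tilde T$, and $O$ has power $u$
with respect to all three. This forces $u=\tau_{\tilde T}$, a
contradiction. The claim follows by continuity.

\emph{A forest.} Draw an arrow from $T$ to its neighbor $T'$ across $e$
whenever $h_{T,e}<0$. At most one arrow leaves each triangle. Along an
arrow we have $h_{T',e}\ge|h_{T,e}|$, so $\tau_{T'}\ge\tau_T$, with
equality only if $O_{T'}=O_T$. As $\tau$ takes finitely many values, an
infinite path of arrows would eventually stay in one polygon. This is
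impossible, because each diagonal separates the polygon and is crossed in
at most one direction. So, modulo the periods, the arrows divide the
triangles into finite trees.

\emph{Comparison at a fixed level.} By~\eqref{eq:int}, it suffices to show
that $\sum F_T(u)\ge\sum f_T(u)^+$ on each tree and for each $u$.
Triangles with $\tau_T\le u$ contribute zero to both sides. The others
form a subtree $K$ which no arrow leaves. Put $S:=\sum_{T\in K}F_T(u)$.

First, $S\ge0$. Indeed, each negative term in the
definition~\eqref{eq:int} of $F_T$ comes from an arrow $T\to T'$, and the
term of $F_{T'}$ for the same edge compensates it. This settles the case
where $f_T(u)\le0$ for all $T\in K$.

Otherwise, choose $T_0\in K$ with $f_{T_0}(u)>0$. Let $\partial K$ be the
list, with multiplicity, of the sides of triangles of $K$ that are not
crossed by an arrow joining two triangles of $K$. In every other triangle
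$T$ of $K$, let $c$ be the side leading towards $T_0$ in the undirected
tree, and let $a,b$ be the remaining sides. In both equalities below, the
terms of the crossed sides cancel in pairs:
\begin{align*}
S&=\pi|K|-\sum_{e\in\partial K}\mu_e(u)
 \ \ge\ \pi|K|-\sum_{e\in\partial K}\tilde\mu_e(u)\\
 &=f_{T_0}(u)+\sum_{T\in K\setminus\{T_0\}}
   \big(\pi-\tilde\mu_a(u)-\tilde\mu_b(u)+\tilde\mu_c(u)\big).
\end{align*}
Now apply~\eqref{eq:tri}.
\end{proof}

\subsection{Almost tight triangles}

\begin{lemma}\label{lem:tight}
Any three radii in $[s,1]$ and three gaps in $[0,s/2]$ define a centered
triangle $T$. If $g$ is its largest gap, then
\[
E(T)\ge E(T^*)+\rho g\Big(1-\eta-\frac{9g}{16s}\Big),
\qquad |\theta_v-\theta_v^*|\le\frac{4g}{5s}\quad\text{for all }v\in T.
\]
\end{lemma}

\begin{proof}
The strict triangle inequalities are clear. Place the vertices, with radii
$x,y,z$, at $X=(-p,0)$, $Y=(p',0)$ and $Z=(0,H)$. Put $a=|XZ|$, $b=|YZ|$
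and $c=p+p'$, and let $h$ be the ordinate of $O_T$.

\emph{The derivative of $E$.} Average the powers of $O_T$ with respect to
$X$ and $Y$, with weights $p'/c$ and $p/c$. Equating the result to the
power with respect to $Z$ gives
\[
2Hh=H^2-pp'+\frac{p'R_X^2+pR_Y^2}{c}-R_Z^2 .
\]
With $a,b$ fixed, the cosine law shows that the derivatives of $\theta_Z$,
$\theta_X$, $\theta_Y$ and $\area(T)$ with respect to $c$ are $1/H$,
$-p'/(cH)$, $-p/(cH)$ and $(H^2-pp')/(2H)$. Hence
\begin{equation}\label{eq:h}
\partial E/\partial c=h .
\end{equation}

\emph{A lower bound on $h$.} In terms of the sides,
\[
4Hh=a^2+b^2-c^2+R_X^2+R_Y^2-2R_Z^2-\frac{(a^2-b^2)(R_X^2-R_Y^2)}{c^2}.
\]
By~\eqref{eq:R} this increases with $a$ and with $b$. To prove $h>0$ we
may therefore take $a=x+z$ and $b=y+z$. Put $t=x+y$, $D=(x-y)^2$ and
$c=t+\gamma$, with $0\le\gamma\le s/2$. The last formula and Heron's
formula become
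\begin{align*}
4Hh&=\big(t(t+2z)-c^2\big)\Big(1-\frac D{c^2}\Big)
     +\kappa\Big(x^2+y^2-2z^2-\frac{Dt(t+2z)}{c^2}\Big),\\
4H^2&=\big((t+2z)^2-c^2\big)\Big(1-\frac D{c^2}\Big).
\end{align*}
Let $H^*$ be the value of $H$ at $\gamma=0$, so that $4H^*\rho=8xyz/t$.
Let $\chi:=(1-D/c^2)/(1-D/t^2)\ge1$. Then $H\le\chi H^*$. The first term
of $4Hh$ equals
\[
4H^*\rho\,\chi\Big(1-\frac{\gamma(2t+\gamma)}{2tz}\Big)
\ge4H^*\rho\,\chi\Big(1-\frac{9\gamma}{8s}\Big).
\]
Since $c\ge t$, the second term is at least $-2\kappa z(z+D/t)$. Moreover,
\[
z+\frac Dt\le1+\frac{|x-y|}t=\frac{2\max(x,y)}t\le\frac{2xy}{st},
\]
so the second term is at least $-4H^*\rho\,\eta$. Altogether,
\[
h\ge\rho\Big(1-\eta-\frac{9\gamma}{8s}\Big)>0 .
\]
Thus all the triangles of the lemma are centered and, by~\eqref{eq:h}, $E$
increases with each gap. Starting from $T^*$, open the largest gap first
and integrate the last bound. Then open the other two gaps. This proves
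the estimate on $E$.

\emph{The angles.} Write the sides as the pairwise sums of $x'=x+\xi_x$,
$y'=y+\xi_y$ and $z'=z+\xi_z$. The pairwise sums of the $\xi$'s are the
gaps. Hence each $\xi$ lies in $[-g/2,g]$, at most one is negative, and
their total lies in $[0,3g/2]$. We have
\[
L:=\log\tan^2\frac{\theta_Z}2=\log\frac{x'y'}{z'(x'+y'+z')},
\qquad \frac{d\theta_Z}{dL}=\frac{\sin\theta_Z}2\le\frac12 .
\]
It remains to see that $|L-L^*|\le1.6\,g/s$, where $L^*$ is the value for
$T^*$. We use $\log(1+w)\le w$, and $-\log(1-w)\le1.2w$ for
$0\le w\le1/4$.

Since $\xi_x^++\xi_y^+\le g$ and $\xi_z\ge-g/2$, we get
$s(L-L^*)\le g+0.6g$. For the other direction, let
$\zeta=\max(0,-\xi_x,-\xi_y)\le g/2$. One of $\xi_x,\xi_y$ is at least
$\zeta$, so $\xi_z^+\le g-\zeta$. As $x+y+z\ge3s$, we get
$s(L^*-L)\le1.2\zeta+(g-\zeta)+g/2\le1.6g$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}

Reduce to $\varepsilon s$ every gap of $\Tau$ that exceeds this value. By
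Lemmas~\ref{lem:short} and~\ref{lem:tight},
\[
\sum_TE(T)\ge\sum_T\big(E(T^*)+\lambda\rho_T\,g_T\big),
\]
where $g_T$ is the largest gap of $\tilde T$. Either $g_T=\varepsilon s$,
or $\tilde T=T$ and $g_T\ge\frac54s|\theta_v-\theta_v^*|$ at every vertex.
In both situations the term of $T$ is at least the sum of the $U_v(T)$
over its $q$-discs. If it has no $q$-disc, the term is non-negative by
assumption. Grouping by vertices and applying~\eqref{eq:vertex} gives
$\sum_TE(T)\ge0$.\qed

\section{When the vertex inequality holds}\label{sec:proofs}

Fix the center $v$ of a $q$-disc. Sums now run over the triangles around
$v$, of which there are at least three. A term $U_v(T)$ is \emph{capped}
if $|\theta_v-\theta^*_v|\ge4\varepsilon/5$. The true angles at $v$ add up
to $2\pi$. So if no term is capped, then
\begin{equation}\label{eq:omega}
\sum U_v\ge\sum V+(\min m)\,|\omega|,\qquad
\omega:=\sum\theta_v^*-2\pi .
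\end{equation}
The right side depends only on the corona of $v$. Rounded entries in the
tables are within one unit of their last digit.

\subsection{Proof of Theorem~\ref{th:main}(i)}

Take $q=s$ and $\varepsilon=\lambda=1/2$. This is allowed since $\eta<1/5$
(Table~\ref{tab:num}). Radii in $[s',2/3]$ are called \emph{medium}. We
measure $U$, $V$ and $m$ in units of $s^2$. Then $m=5\rho/(8ns)>0.36/n$,
and in particular $m>0.12$.

Let $A$, $-B$ and $C$ be the values of $V$ for the types $11s$, $1ss$ and
$sss$. The total emptiness of $b_i$ is zero, so $V$ sums to zero on its
small corona. This gives the exact relations
\[
A=0\ \text{ for }b_4,b_8,\qquad A=B\ \text{ for }b_7,\qquad
A+C=2B\ \text{ for }b_9 .
\]

\begin{table}[ht]\centering
\begin{tabular}{l|cccc}
 & $b_4$ & $b_7$ & $b_8$ & $b_9$\\\hline
$\eta$ & 0.105 & 0.130 & 0.169 & 0.193\\
$\alpha$, tight angle at $s$ in $11s$ & $90^\circ$ & $102.66^\circ$ & $120^\circ$ & $130.53^\circ$\\
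$\beta$, tight angle at $s$ in $1ss$ & $72.97^\circ$ & $77.34^\circ$ & $82.30^\circ$ & $84.74^\circ$\\
$A=E(1,1,s)/s^2$ & 0 & 0.0031 & 0 & 0.0052\\
$B=-E(1,s,s)/(2s^2)$ & 0.0012 & 0.0031 & 0.0116 & 0.0192\\
$C=E(s,s,s)/(3s^2)$ & 0.0083 & 0.0155 & 0.0264 & 0.0333\\
$m'$, value of $m$ for $1ss$ & 0.231 & 0.250 & 0.273 & 0.285\\\hline
$M_1=E(s,s',1)/s^2$ & 0.0061 & 0.0084 & 0.0357 & 0.0249\\
$M_2=E(s,2/3,1)/s^2$ & 0.0135 & 0.0372 & 0.0918 & 0.1589\\
$M_3=E(s,2/3,s)/(2s^2)$ & 0.0117 & 0.0200 & 0.0290 & 0.0332\\
$Q(s,s,1)$ & 0.103 & 0.095 & 0.075 & 0.059\\
$Q(s,1,1)$ & 0.126 & 0.124 & 0.106 & 0.087
\end{tabular}
\caption{Values given by~\eqref{eq:tight} and~\eqref{eq:Q}.}\label{tab:num}
\end{table}

\subsubsection{Medium discs}

The next lemma treats all medium radii at once. It is close in spirit to
Florian's theorem~\cite{Fl}; compare also the plots in~\cite{CP}.

\begin{lemma}\label{lem:corner}
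For each column of Table~\ref{tab:bin}, the minimum of $E(x,y,z)$ on a
product of closed subintervals of $[s,1]$ is attained at a corner.
\end{lemma}

\begin{proof}
Put $w=\rho^2/x^2=yz/(x(x+y+z))$ and
\begin{equation}\label{eq:Q}
\psi(w):=1-\frac{\arctan\sqrt w}{\sqrt w}=\int_0^1\frac{wt^2\,dt}{1+wt^2},
\qquad Q(x,y,z):=\frac{4x\,\psi(w)}{2x+y+z}.
\end{equation}
Differentiate~\eqref{eq:tight}, using
$\partial\theta_y^*/\partial x=\rho/(x(x+y))$, its analogue for $z$, and
$\theta_x^*+\theta_y^*+\theta_z^*=\pi$. The result is
\[
\frac{\partial E}{\partial x}
=\frac{\rho\,(2x+y+z)}{2x\delta}\,\big(Q-(1-\delta)\big).
\]
The function $\log\psi$ is increasing in $\log w$, with derivative
$\frac12\big(\frac{w}{(1+w)\psi}-1\big)$. This derivative decreases,
because $(1+w)\psi/w=\int_0^1\frac{(1+w)t^2}{1+wt^2}\,dt$ increases. Both
$\log w$ and $\log\frac{x}{2x+y+z}$ are concave in
$(\log x,\log y,\log z)$. Hence so is $\log Q$.

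Now $Q(s,s,s)=1-\pi/\sqrt{12}>1-\delta$, and the table gives $Q>1-\delta$
at the other corners of the face $x=s$ of $[s,1]^3$. By concavity this
holds on the whole face. For fixed $y,z$, the set of $x\in[s,1]$ where
$Q>1-\delta$ is then an interval containing $s$. So $E$ first increases
and then does not increase as $x$ grows, and its minimum on an interval is
at an end. By symmetry the same holds in $y$ and $z$.
\end{proof}

Let $M:=\min(3C/2,M_1,M_2,M_3)$. For a medium radius $y$, the lemma gives
\[
E(s,y,s)\ge2Ms^2,\qquad E(s,y,1)\ge Ms^2,\qquad E(1,y,1)\ge0,
\]
on letting $y$ range over $[s,2/3]$, $[s',2/3]$ and $[s,1]$ respectively.
Apply the lemma again to the other two radii. We find that tight triangles
without a small disc have $E\ge0$ (this is clear for the type $111$), and
that $V\ge M$ for every triangle with both a small and a medium disc. The
table shows that
\[
M\ge2B\ \text{ for }b_4,b_7,b_8,\qquad M\ge B\ \text{ for }b_9 .
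\]

\subsubsection{Around a small disc}

Only triangles of type $1ss$ can give a negative term. In all four
columns,
\begin{equation}\label{eq:beta}
\beta-B/0.12>2\pi/5 .
\end{equation}
A negative term has $|\theta_v-\beta|<B/0.12$, and so $\theta_v>2\pi/5$.
There are thus at most four negative terms, and they total at least $-4B$.

A capped term equals $V+0.4m$. This is $0.4m'-B$ for the type $1ss$. It is
at least $C+0.048$ for $sss$, at least $M+0.072$ for two small discs and a
medium one, and at least $0.144$ if $n=1$. Each of these numbers exceeds
$4B$. So we may assume that no term is capped, and use~\eqref{eq:omega}
with $\min m\ge0.12$.

Let $k$ be the number of triangles of type $1ss$ around $v$. If $k=0$,
there is nothing to prove. If $k\ge5$, then
$\sum U_v\ge-kB+0.12(k\beta-2\pi)\ge0$ by~\eqref{eq:beta}. Assume now that
$1\le k\le4$.

Suppose that $v$ has a medium neighbor. Two triangles contain it, so
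$\sum V\ge2M-kB$. This is non-negative, except possibly for $b_9$ with
$k=3$ or $4$. There $\sum V\ge-(k-2)B$. Tight angles at a small disc are
at least $\pi/3$, so $\omega\ge k\beta-4\pi/3\ge0.24(k-2)$. This suffices,
as $0.12\cdot0.24>B$.

Suppose now that there is no medium neighbor. Then $k$ is even. If $j$
triangles have type $11s$ and $l$ have type $sss$, then
\[
\sum V=jA-kB+lC,\qquad\omega=j\alpha+k\beta+l\pi/3-2\pi .
\]
\begin{itemize}
\item Let $k=2$. If $l\ge1$ and $j+l\ge2$, then $\sum V\ge A+C-2B\ge0$.
For $b_7$ with $(j,l)=(2,0)$, we have $\sum V=0$. In all other situations
$j+l=1$ or $l=0$, and the table gives $|\omega|>34^\circ$. Then
$0.12|\omega|>0.07>2B$.
\item Let $k=4$ and $j=l=0$. Then $\min m=m'>0.23$ and
$|\omega|>21^\circ$, so $m'|\omega|>0.08>4B$.
\item Let $k=4$ and $(j,l)=(0,1)$. For $b_4,b_7$ we have $C>4B$. For
$b_8,b_9$ we have $\omega>29^\circ$, so $C+0.12\,\omega>C+0.06>4B$.
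\item Let $k=4$, with any other $(j,l)$. Then $\omega\ge4\beta-270^\circ$.
This exceeds $21^\circ$ for $b_4,b_7$ and $59^\circ$ for $b_8,b_9$. Either
way $0.12\,\omega>4B$.
\end{itemize}
This proves~\eqref{eq:vertex}, and Proposition~\ref{prop} applies.\qed

\subsection{Proof of Theorem~\ref{th:main}(ii)}

Case 53 has $r\approx0.8343060$, $s\approx0.6510502$ and
$\delta\approx0.9093065$. In its ternary triangulated packing, every
triangle has a large disc, and each large disc lies in two triangles
$11s$, four triangles $1rs$ and one triangle $1rr$~\cite{FHS,F53}.

Take $q=1$, $\varepsilon=1/10$ and $\lambda=0.866$, which is allowed since
$\eta<0.077$. As before, $V$ sums to exactly zero around a large disc of
the triangulated packing. The tight triangles $rrr$, $rrs$, $rss$ and
$sss$ have emptiness $0.0032$, $0.0014$, $0.0012$ and $0.0019$, all
positive. The other six types are in Table~\ref{tab:53}. From here on,
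$U$, $V$, $\omega$ and angles in radians are multiplied by $1000$.

\begin{table}[ht]\centering
\begin{tabular}{l|cccccc}
neighbors of $v$ & $11$ & $1r$ & $1s$ & $rr$ & $rs$ & $ss$\\\hline
$V$ & 1.528 & 1.504 & $-0.739$ & 2.654 & $-0.294$ & $-1.215$\\
$\theta_v^*$ & 1047.198 & 994.210 & 920.182 & 944.373 & 874.612 & 810.666\\
lower bound on $m$ & 0.135 & 0.19 & 0.17 & 0.3 & 0.3 & 0.3
\end{tabular}
\caption{Triangles around a large disc in case 53.}\label{tab:53}
\end{table}

A negative term has $|\theta_v-\theta_v^*|<10$, so $\theta_v>800$, which
is more than an eighth of a turn. There are thus at most seven negative
terms, and they total more than $-8.6$. A capped term is at least
$-1.22+0.135\cdot80>8.6$. So we may again use~\eqref{eq:omega}, now with
$\min m\ge0.135$.

Let $d$ be the degree of $v$. No tight angle exceeds a sixth of a turn,
and those with $V<0$ fall short of it by more than $127$. So for $d\le6$,
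each triangle with $V<0$ adds more than $127$ to $|\omega|$, which pays
for it. For $d\ge8$, we have $\sum U_v\ge-1.22d+0.135(810d-6284)>0$.

Let $d=7$. Since $\sum V>-8.6$, we may assume that $|\omega|<64$. Let
$n_y$ count the neighbors of radius $y$, and let $e_{yz}$ count the pairs
of consecutive neighbors of radii $y\ne z$. Write each entry of the table
for a pair $yz$ as the mean of the entries for $yy$ and $zz$, plus a
correction. With rounded coefficients, this gives
\begin{align*}
\textstyle\sum V&=-8.507+2.743\,n_1+3.870\,n_r-0.896\,e_{1s}-0.587\,e_{1r}-1.013\,e_{rs},\\
\omega&=-608.52+236.53\,n_1+133.71\,n_r-8.75\,e_{1s}-1.58\,e_{1r}-2.91\,e_{rs}.
\end{align*}
The mixed pairs containing the radius $y$ number at most $2n_y$. So
$|\omega|<64$ forces $237n_1+134n_r>544$ and $219n_1+127n_r<673$. This
leaves four values of $(n_1,n_r)$.
\begin{itemize}
\item For $(0,5)$ we have $e_{rs}\le4$, so $\sum V>0$.
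\item For $(3,0)$ we have $e_{1s}\le6$, so $\sum V>-5.7$ and $\omega>48$.
This suffices.
\item For $(2,1)$ we have $\omega<0$, $e_{1r}+e_{rs}=2$ and
\[
\textstyle\sum V+0.135|\omega|\ge1.08+0.28\,e_{1s}-0.38\,e_{1r}-0.63\,e_{rs}.
\]
This is positive if $e_{rs}\le1$. If $e_{rs}=2$, then $e_{1s}\ge2$, and it
is again positive.
\item For $(1,3)$ we have $e_{1s}+e_{1r}=2$ and $e_{rs}\le5$. If
$e_{rs}\le4$, then $\sum V$ is at least its value at
$(e_{1s},e_{1r},e_{rs})=(2,0,4)$. These are the counts of the triangulated
packing, so that value is exactly zero. If $e_{rs}=5$, the corona is
$1rsrsrs$. Then $\sum V>-0.72$, $\omega>4.25$ and $\min m\ge0.17$, and
$0.17\cdot4.25>0.72$.
\end{itemize}
This proves~\eqref{eq:vertex}, and Proposition~\ref{prop} applies.\qed

\section{Remaining cases}\label{sec:other}

Lemmas~\ref{lem:short} and~\ref{lem:tight} hold for any set of radii with
$\eta\le1/5$. The rule of sharing equally among discs of a single size is
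more special, and the constants of Lemma~\ref{lem:tight} are not optimal.
We have not established a vertex inequality for the other 15 cases of
Theorem~\ref{th:FP}(a), which still rest on the computation in~\cite{FP}.
Part (c) is proved there by exhibiting periodic packings and comparing
densities. Our method only gives upper bounds and does not shorten that
argument.

\end{document}
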